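\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Infinite Horizon Mean Field Games on Networks:\\ General Convex Hamiltonians and the Sharp Range of Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ergodic mean field game system on a network, with general Kirchhoff conditions and a local coupling $F$. We prove existence for every Hamiltonian which is convex and $C^1$ in the momentum, without growth or coercivity assumptions. The coupling may be unbounded from below, within an explicit limit, and the solution is unique if $F$ is nondecreasing. The limit is sharp. In particular, for $H=|p|^q/q-U(x)$ and $F(m)=-\kappa m^\theta$, the system is solvable for all networks and potentials if and only if $\theta<q'$, or $\theta=q'$ and $\kappa$ is smaller than an explicit constant.
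\end{abstract}

\section{Introduction and main results}

Mean field games (MFGs for short) were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe equilibria among a very large number of small agents. When the agents minimize a long time average cost, an equilibrium solves a stationary system made of a Hamilton-Jacobi-Bellman (HJB) equation and a Fokker-Planck (FP) equation.

On a network, this system was first studied by Camilli and Marchi \cite{CM}, for transmission conditions which make the density continuous. Achdou, Dao, Ley and Tchou \cite{ADLT} treated general Kirchhoff conditions, for which the density jumps at the vertices. They proved existence when the Hamiltonian is $C^1$, convex, and satisfies
\begin{equation}\label{old}
H(x,p)\ge C_0|p|^q-C_1,\qquad |\partial_pH(x,p)|\le C_2(|p|^{q-1}+1)\qquad\text{for some }q\in(1,2],
\end{equation}
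and when the coupling $F$ is continuous on $[0,\infty)$ and bounded from below. They proved uniqueness for strictly increasing $F$. The model has since been extended to a finite horizon \cite{ADLT2} and to sticky vertices \cite{BC}. To our knowledge, neither superquadratic Hamiltonians nor couplings unbounded from below have been treated for this system.

More is known in dimension $N$ without junctions, for Hamiltonians growing like $|p|^q$. Write $q'=q/(q-1)$. For aggregating couplings of size $-\kappa m^\theta$ on the torus, Cirant \cite{C} obtained existence when $\theta<q'/N$, and for small $\kappa$ when $\theta$ is larger but Sobolev subcritical. Cirant, Cosenza and Verzini \cite{CCV} constructed local minimizers of the energy in bounded domains, again with $\kappa$ small if $\theta\ge q'/N$. In $\R^N$, a critical mass for least energy solutions at $\theta=q'/N$ is identified in \cite{CKWZ}. Couplings singular at $m=0$ are studied in \cite{CGPS}.

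In the present work we remove \eqref{old} altogether, and we replace the lower bound on $F$ by a condition which compares $F$ with $H$. One might hope that, on a compact one-dimensional state space, no condition on $F$ is needed. We show that this is false and that our condition is sharp. The counterexamples exclude all solutions, not only minimizers of the energy.

The existence proof uses the variational structure pointed out in \cite{LL}, see also \cite{MS}. We pass from a minimizer to a solution by linearizing the coupling, as in \cite{CC}, and the idea of minimizing below an energy barrier comes from \cite{CCV} and the works cited there. Our barrier is set in the uniform norm and adapts to an arbitrary Hamiltonian. Kirchhoff conditions have been used before to obtain gradient bounds, see \cite{CMS,BLT}; the version given here needs no coercivity.

The rest of this section contains the setting and the statements. Sections \ref{sec:FP} and \ref{sec:HJ} deal with the FP and HJB equations separately. Existence and uniqueness are proved in Section \ref{sec:ex}, and the counterexamples are built in Section \ref{sec:non}.

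\subsection{Networks and function spaces}

We use the notation of \cite{ADLT}. A network $\Gamma$ is a connected union of finitely many segments $\Gamma_\alpha$, $\alpha\in\cA$, two of which meet at most at a common endpoint. Each edge $\Gamma_\alpha$ is identified with $[0,\ell_\alpha]$. The vertices are $\nu_i$, $i\in I$, and $\cA_i$ is the set of the indices of the edges containing $\nu_i$. We set $n_{i\alpha}=1$ if $\nu_i$ corresponds to $\ell_\alpha$, and $n_{i\alpha}=-1$ if it corresponds to $0$. The restriction of a function $v$ to $\Gamma_\alpha$ is $v_\alpha$, and $\partial_\alpha v(\nu_i)=n_{i\alpha}\partial v_\alpha(\nu_i)$ is its outward derivative.

We are given diffusion coefficients $\mu_\alpha>0$ and weights $\gamma_{i\alpha}>0$, $\alpha\in\cA_i$. Only the ratios of the weights at a given vertex matter, so we do not normalize them. In integrals over $\Gamma$, $\mu$ is the function equal to $\mu_\alpha$ on $\Gamma_\alpha$. We set $\underline\mu=\min_\alpha\mu_\alpha$.

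The space $PC(\Gamma)$ consists of the functions which are continuous on each closed edge and may jump at the vertices; maxima and minima take all one-sided values into account. The spaces $V=H^1(\Gamma)$, $C^2(\Gamma)$ and $C^{2,1}(\Gamma)$ consist of the continuous functions on $\Gamma$ with the indicated regularity on each closed edge. Finally,
\[
W=\Big\{m:\ m_\alpha\in H^1(0,\ell_\alpha),\quad \frac{m_\alpha(\nu_i)}{\gamma_{i\alpha}}=\frac{m_\beta(\nu_i)}{\gamma_{i\beta}}\ \text{ for } i\in I,\ \alpha,\beta\in\cA_i\Big\},
\]
and $\mathcal W$ is the set of the $m\in W$ which are $C^1$ on each closed edge.

\subsection{The MFG system}

We consider
\begin{equation}\label{mfg}
\begin{cases}
-\mu_\alpha\partial^2v+H(x,\partial v)+\rho=F(m), &\text{in }\Gamma_\alpha,\\
\mu_\alpha\partial^2m+\partial\big(m\,\partial_pH(x,\partial v)\big)=0, &\text{in }\Gamma_\alpha,\\
\sum_{\alpha\in\cA_i}\gamma_{i\alpha}\mu_\alpha\partial_\alpha v(\nu_i)=0, & i\in I,\\
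\sum_{\alpha\in\cA_i}n_{i\alpha}\big[\mu_\alpha\partial m_\alpha+m_\alpha\partial_pH_\alpha(\cdot,\partial v_\alpha)\big](\nu_i)=0, & i\in I,\\
\int_\Gamma v\,dx=0,\qquad\int_\Gamma m\,dx=1,\qquad m>0.
\end{cases}
\end{equation}
The third line is the Kirchhoff condition.

\begin{defn}
A solution of \eqref{mfg} is a triple $(v,m,\rho)\in C^2(\Gamma)\times\mathcal W\times\R$ which satisfies the second line in the sense of distributions inside the edges, and the other lines pointwise.
\end{defn}

Requiring $m>0$ rather than $m\ge0$ is no restriction, see Theorem \ref{FP}.

\subsection{Assumptions and main results}

\subsubsection{Assumptions}

We assume that
\begin{align}
&H_\alpha\text{ and }\partial_pH_\alpha\text{ are continuous on }[0,\ell_\alpha]\times\R,\text{ and }H_\alpha(x,\cdot)\text{ is convex};\label{H}\\
&F\text{ is continuous on }(0,\infty)\text{ and bounded from above on }(0,1].\label{F}
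\end{align}
Let $G(r)=\int_1^rF(s)\,ds$. The growth of $H$ and the strength of aggregation are measured by the nondecreasing functions
\[
\eta(t)=\inf\big\{\mu_\alpha|p|:\ \alpha\in\cA,\ x\in\Gamma_\alpha,\ H_\alpha(x,p)>t\big\},\qquad
\omega(r)=\max_{1\le s\le r}\frac{-G(s)}{s},
\]
for $t\in\R$ and $r\ge1$, with $\inf\emptyset=+\infty$. Our last assumption is
\begin{equation}\label{G}
\limsup_{\lambda\to+\infty}\frac{S(\lambda)}{\lambda}>1,\qquad\text{where }S(\lambda)=\int_1^\infty\eta\big(\lambda-\omega(r)\big)\,dr\in[0,+\infty].
\end{equation}

\subsubsection{Main results}

\begin{thm}\label{main}
Under \eqref{H}--\eqref{G}, system \eqref{mfg} has a solution. If $F$ and the $H_\alpha$ are locally Lipschitz continuous, then $v\in C^{2,1}(\Gamma)$. If $F$ is nondecreasing, then the solution is unique.
\end{thm}

For $q>1$ and $\mu>0$, set
\begin{equation}\label{kappa}
\kappa_*(q,\mu)=\frac{q'+1}{q}\left(\frac{\pi\mu}{q'\sin(\pi/q)}\right)^{q'}.
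\end{equation}

\begin{cor}\label{cor}
Assume \eqref{H} and \eqref{F}. Then \eqref{G} holds, and \eqref{mfg} has a solution, in each of the following cases:
\begin{enumerate}
\item[(i)] $F$ is bounded from below on $[1,\infty)$;
\item[(ii)] $\partial_pH$ is bounded;
\item[(iii)] for some $q>1$, $H(x,p)\le|p|^q/q+o(|p|^q)$ as $|p|\to\infty$, uniformly in $x$, and $\liminf_{r\to\infty}F(r)/r^{q'}>-\kappa_*(q,\underline\mu)$.
\end{enumerate}
\end{cor}

Case (i) contains the existence theorem of \cite{ADLT}, without \eqref{old}. It also covers $F(m)=\log m$ and $F(m)=-m^{-s}$, $s>0$.

The next result explains \eqref{G} and shows that it is sharp whatever the growth of the Hamiltonian. Let $h\in C^1(\R)$ be even, strictly convex and superlinear, with $h(0)=0$, and let $h^{-1}$ be the inverse of $h|_{[0,\infty)}$. Let $f$ be continuous, strictly increasing and unbounded on $[0,\infty)$, with $f(0)=0$. For $\mu>0$, set
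\[
\bar f(r)=\frac1r\int_0^rf(s)\,ds,\qquad
\cM(M)=\mu\int_0^M\frac{dr}{h'\circ h^{-1}\big(\bar f(M)-\bar f(r)\big)}.
\]
One may think of $\cM(M)$ as the mass of one half of a stationary peak of height $M$ on the line.

\begin{thm}\label{sharp}
Let $F=-f$. Consider all networks with $\underline\mu\ge\mu$, all weights, and all Hamiltonians satisfying \eqref{H} and $H(x,p)\le h(p)$.
\begin{enumerate}
\item[(a)] If $\liminf_{M\to\infty}\cM(M)>1$, then \eqref{G} holds and \eqref{mfg} has a solution for all these data.
\item[(b)] If $\limsup_{M\to\infty}\cM(M)<1$, then \eqref{mfg} has no solution for some of these data.
\end{enumerate}
\end{thm}

For power nonlinearities we obtain a complete answer, borderline case included, with the same growth of $H$ on all the edges.

\begin{thm}\label{power}
Let $q>1$, $\mu,\theta,\kappa>0$, $\kappa_*=\kappa_*(q,\mu)$, and
\[
H(x,p)=\frac{|p|^q}{q}-U(x),\qquad F(m)=-\kappa m^\theta.
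\]
System \eqref{mfg} has a solution for all networks with $\underline\mu=\mu$, all weights and all $U\in PC(\Gamma)$ if and only if
\[
\theta<q',\qquad\text{or}\qquad\theta=q'\ \text{ and }\ \kappa<\kappa_*.
\]
More precisely, there are the following counterexamples, with $\underline\mu=\mu$.
\begin{enumerate}
\item[(a)] Let $\theta=q'$ and $\bar\kappa\ge\kappa_*$. There is a network with two edges, equal weights and $U$ constant on each edge, on which \eqref{mfg} has no solution for any $\kappa\in[\kappa_*,\bar\kappa]$.
\item[(b)] Let $\theta\ge q'$ and $U=0$. There are a network with four edges, weights, and $\kappa_0>0$ such that \eqref{mfg} has no solution for any $\kappa\ge\kappa_0$. If $\theta>q'$, then $\kappa_0$ can be made arbitrarily small by shrinking the network.
\end{enumerate}
\end{thm}

\begin{rem}
For $q\le2$, the Hamiltonians in (a) and (b) satisfy all the assumptions of \cite{ADLT}. The constant $\kappa_*$ is related to the sharp inequality of Sz.-Nagy \cite{N}. For $q=2$ it equals $3\pi^2\mu^2/8$, which corresponds to the critical mass $\pi\sqrt3/4$ of the quintic Schr\"odinger equation on a half-line, see \cite{AST}. For that equation on a compact graph with the standard vertex conditions, constants provide solutions of every mass; nonconstant solutions for supercritical powers are studied in \cite{CJS}.
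\end{rem}

\begin{rem}
Sharpness refers to the class of all networks. A particular network may carry solutions beyond the threshold: on a segment with $U=0$, the constant density is an equilibrium for every $F$. Outside the power case, we do not claim a complete answer when $\liminf\cM\le1\le\limsup\cM$.
\end{rem}

\section{Preliminary: the Fokker-Planck equation}\label{sec:FP}

For $m\in W$ and $w\in L^\infty(\Gamma)$, consider the equation
\begin{equation}\label{fp}
\int_\Gamma(\mu\,\partial m+w)\,\partial\zeta\,dx=0\qquad\text{for all }\zeta\in V.
\end{equation}
It is equivalent to the existence of constants $J_\alpha$, the fluxes, such that
\begin{equation}\label{flux}
\mu_\alpha\partial m+w=J_\alpha\ \text{ a.e.\ in }\Gamma_\alpha,\qquad\sum_{\alpha\in\cA_i}n_{i\alpha}J_\alpha=0\quad(i\in I).
\end{equation}
The second and fourth lines of \eqref{mfg} are \eqref{fp} with $w=m\,\partial_pH(x,\partial v)$. If $v\in C^2(\Gamma)$ satisfies the Kirchhoff condition and $(m,w)$ satisfies \eqref{fp}, the vertex terms cancel in an integration by parts, and
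\begin{equation}\label{dual}
\int_\Gamma\mu\, m\,\partial^2v\,dx=-\int_\Gamma\mu\,\partial m\,\partial v\,dx=\int_\Gamma w\,\partial v\,dx.
\end{equation}

\begin{thm}[{\cite[Section 2.3]{ADLT}}]\label{FP}
For $b\in PC(\Gamma)$, there is a unique $m\in W$ with $m\ge0$ and $\int_\Gamma m=1$ which satisfies \eqref{fp} with $w=bm$. It is positive and belongs to $\mathcal W$.
\end{thm}

We call this function the invariant density of $b$. For $B\ge0$, define the convex set
\[
\cK_B=\Big\{(m,w)\in W\times L^\infty(\Gamma):\ \eqref{fp}\text{ holds},\ m\ge0,\ \int_\Gamma m=1,\ |w|\le Bm\Big\}.
\]

\begin{lem}\label{K}
There is a constant $C_\Gamma$, independent of $B$, such that the elements of $\cK_B$ satisfy
\begin{equation}\label{Jbound}
|J_\alpha|\le C_\Gamma\Big(1+\int_{\Gamma_\alpha}|w|\Big).
\end{equation}
The set $\cK_B$ is sequentially compact for the uniform convergence of $m$ and the weak-$*$ convergence of $w$. There is $C_B$ such that $1/C_B\le m\le C_B$ on $\cK_B$.
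\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(0,\ell_\alpha)$ with $\int\chi=1$. Then $J_\alpha=\int(w\chi-\mu_\alpha m\chi')$, which gives \eqref{Jbound}. Since $\int|w|\le B$, \eqref{flux} bounds $\partial m$ in $L^1$, hence $m$ and $w$ in $L^\infty$, hence $\partial m$ in $L^\infty$. Compactness follows, because the constraints pass to the limit.

It remains to show that each $m$ is positive, and we argue as in \cite{ADLT}. If $m$ vanishes at an interior point of $\Gamma_\alpha$, then $w$ tends to $0$ at this point, and $m\ge0$ forces $J_\alpha=0$. If $m_\alpha(\nu_i)=0$, then $m_\beta(\nu_i)=0$ for all $\beta\in\cA_i$, and $m\ge0$ forces $n_{i\beta}J_\beta\le0$. By \eqref{flux}, all these fluxes vanish. On an edge with zero flux, $\mu_\alpha|\partial m|\le Bm$, so $m$ vanishes identically there if it vanishes at one point. By connectedness $m\equiv0$, which is impossible.
\end{proof}

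\section{The Hamilton-Jacobi equation and the ergodic problem}\label{sec:HJ}

The following one-sided estimate makes growth conditions on $H$ unnecessary.

\begin{lem}\label{grad}
For every $K>0$ there is $C(K)$ with the following property. If $v\in C^2(\Gamma)$ satisfies the Kirchhoff condition and
$\mu_\alpha\partial^2v\ge-K(1+|\partial v|)$ on all the edges, then $|\partial v|\le C(K)$.
\end{lem}

\begin{proof}
Set
\[
a=\min_\alpha e^{-K\ell_\alpha/\mu_\alpha},\qquad
\tau=\min_{i\in I,\ \alpha\in\cA_i}\frac{\gamma_{i\alpha}\mu_\alpha}{\sum_{\beta\in\cA_i}\gamma_{i\beta}\mu_\beta},\qquad
\Theta(s)=\tau\big(a(1+s)-1\big).
\]
Suppose that at some point of $\Gamma_\alpha$, in one of the two directions, $v$ has slope at least $s$, where $\Theta(s)>0$. The differential inequality does not depend on the orientation. By Gronwall's lemma, the slope stays above $a(1+s)-1>0$ as we move in this direction, until we reach a vertex $\nu_i$. By the Kirchhoff condition, there is $\beta\in\cA_i$ such that
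\[
-\partial_\beta v(\nu_i)\ge\tau\,\partial_\alpha v(\nu_i)\ge\Theta(s).
\]
Thus $v$ leaves $\nu_i$ along $\Gamma_\beta$ with slope at least $\Theta(s)$.

If $s$ is so large that its first $\sharp I+1$ iterates under $\Theta$ are positive, we can repeat the argument. We find $\sharp I+1$ vertices at which $v$ takes strictly increasing values, which is absurd.
\end{proof}

\begin{prop}\label{erg}
Assume \eqref{H}, with $\partial_pH$ bounded, and let $g\in PC(\Gamma)$. There is $(v,\rho)\in C^2(\Gamma)\times\R$ satisfying the Kirchhoff condition, $\int_\Gamma v=0$, and
$-\mu_\alpha\partial^2v+H(x,\partial v)+\rho=g$ on all the edges.
\end{prop}

\begin{proof}
We use the following result of \cite[Section 3.1]{ADLT}. If $\tilde H$ is continuous on each $[0,\ell_\alpha]\times\R$, $|\tilde H|\le C(1+p^2)$ and $\delta>0$, then the equation $-\mu_\alpha\partial^2v+\tilde H(x,\partial v)+\delta v=0$ with the Kirchhoff condition has a solution $v_\delta\in C^2(\Gamma)$, and $|\delta v_\delta|\le\max|\tilde H(\cdot,0)|$ by the comparison principle.

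Take $\tilde H=H-g$. Lemma \ref{grad} bounds $\partial v_\delta$ uniformly in $\delta$, and the equation then bounds $\partial^2v_\delta$. Along a sequence $\delta\to0$, $v_\delta$ minus its mean converges in $C^1$ and $\delta v_\delta$ converges uniformly to a constant $\rho$. By the equation, the second derivatives converge uniformly as well.
\end{proof}

\section{Proof of the existence and uniqueness results}\label{sec:ex}

Set $h_0=\max_\Gamma H(\cdot,0)$. For $(m,w)\in\cK_B$, define
\[
\cL_H(m,w)=\sup_{\xi\in L^\infty(\Gamma)}\int_\Gamma\big(\xi w-mH(x,\xi)\big)\,dx.
\]
This functional is convex, lower semicontinuous for the convergence in Lemma \ref{K}, and bounded from below by $-h_0$. The integral is concave and differentiable in $\xi$, so
\begin{equation}\label{attain}
\xi\text{ attains the supremum}\iff w=m\,\partial_pH(x,\xi)\ \text{ a.e.}
\end{equation}
Assumption \eqref{G} is used only in the next lemma.

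\begin{lem}\label{barrier}
Assume \eqref{H}--\eqref{G} and let $E_0\in\R$. There are arbitrarily large numbers $M$ such that, for all $B$ and all $(m,w)\in\cK_B$,
\begin{equation}\label{low}
\cL_H(m,w)+\int_\Gamma G(m)\le E_0
\end{equation}
implies $\max m\ne M$.
\end{lem}

\begin{proof}
Suppose first that $|\partial_pH|\le B_0$. Taking for $\xi$ large multiples of $\sgn(w)\mathbf 1_{\{|w|>B_0m\}}$, we see that \eqref{low} implies $|w|\le B_0m$. Hence $m\le C_{B_0}$, and any larger $M$ is suitable.

From now on $\partial_pH$ is unbounded. For each $B$, convexity gives a point $x$ and a half-line of values of $p$ on which $H(x,p)\ge B|p|-C$. Therefore $\eta$ is finite and $\eta(t)=o(t)$ as $t\to+\infty$. By the definition of $\eta$,
\begin{equation}\label{eta}
\eta(t)>0\ \Longrightarrow\ t\ge h_0,\ \text{ and }\ H_\alpha(x,p)\le t\ \text{ whenever }\mu_\alpha|p|\le\eta(t).
\end{equation}
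Set $\omega=0$ on $(0,1)$. By \eqref{F}, there is $C_G\ge0$ such that $G(r)\ge-C_G-r\omega(r)$ for all $r>0$. Let $C_1=E_0+C_G|\Gamma|$, where $|\Gamma|=\sum_\alpha\ell_\alpha$.

\emph{Step 1: choice of $M$.} Fix $\delta>0$ such that $S(\lambda)>(1+3\delta)\lambda$ for arbitrarily large $\lambda$. Let $K>\max(1,\max_\alpha1/\ell_\alpha)$ be a large number, chosen below independently of $\lambda$. Take one of these $\lambda$, so large that
\[
K\eta(\lambda)\le\delta\lambda,\qquad\eta(\lambda)\le\lambda,\qquad C_1<\delta\lambda,\qquad C_1-h_0\le\lambda.
\]
The function $\Phi(r)=\eta(\lambda-\omega(r))$ is nonincreasing, bounded by $\eta(\lambda)$, and $\int_K^\infty\Phi>(1+2\delta)\lambda$. We can thus choose $M>K$ with
\begin{equation}\label{M}
\Phi(M)>0,\qquad\int_K^M\Phi(r)\,dr>(1+2\delta)\lambda.
\end{equation}
Suppose, by contradiction, that $(m,w)$ satisfies \eqref{low} and $\max m=M$.

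\emph{Step 2: two test functions.} For $\xi=\sgn(w)\Phi(m)/\mu$, \eqref{eta} gives $H(x,\xi)\le\lambda-\omega(m)$. Hence \eqref{low} yields
\begin{equation}\label{test1}
\int_\Gamma\frac{\Phi(m)}{\mu}|w|\le\lambda+C_1.
\end{equation}
For $\xi=\sgn(w)\eta(\lambda)/\mu$, we have $H(x,\xi)\le\lambda$. Since $\omega(m)\le\omega(M)\le\lambda-h_0$, we get $\eta(\lambda)\int_\Gamma|w|/\mu\le2\lambda+C_1-h_0\le3\lambda$. By \eqref{Jbound},
\begin{equation}\label{test2}
\eta(\lambda)|J_\alpha|/\mu_\alpha\le C_2\lambda\qquad\text{for all }\alpha,
\end{equation}
where $C_2$ depends only on $\Gamma$ and the $\mu_\alpha$. We require $K\ge C_2/\delta$.

\emph{Step 3: conclusion.} Let $\Gamma_\alpha$ be an edge on which $m$ reaches $M$. Since $\int m=1$ and $K>1/\ell_\alpha$, $m$ also takes values below $K$ on this edge. So there is an interval $Q\subset\Gamma_\alpha$ on which $m\ge K$ and at whose ends $m$ equals $K$ and $M$. Its length is at most $1/K$. By \eqref{flux}, \eqref{test1} and \eqref{test2},
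\[
\int_K^M\Phi\le\int_Q\Phi(m)|\partial m|\le\int_Q\frac{\Phi(m)}{\mu_\alpha}\big(|w|+|J_\alpha|\big)\le\lambda+C_1+\frac{C_2\lambda}{K}<(1+2\delta)\lambda.
\]
This contradicts \eqref{M}.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main}]
For $R>0$, let $H^R(x,\cdot)$ coincide with $H(x,\cdot)$ on $[-R,R]$ and with its tangent lines at $\pm R$ outside. Then $H^R$ satisfies \eqref{H}, $H^R\le H$, and $B:=\sup|\partial_pH^R|$ is finite. We write $\cL^R$ for $\cL_{H^R}$; note that $\cL^R\ge\cL_H$.

Let $m_0$ be the invariant density of $\partial_pH(\cdot,0)$ and $w_0=m_0\partial_pH(\cdot,0)$. By \eqref{attain}, $\cL^R(m_0,w_0)=-\int m_0H(x,0)$. Hence $E_0:=\cL^R(m_0,w_0)+\int G(m_0)$ does not depend on $R$. Fix $M>\max m_0$ as in Lemma \ref{barrier}.

\emph{Step 1: minimization.} By Lemma \ref{K}, the functional $\cL^R(m,w)+\int G(m)$ has a minimizer $(m,w)$ on $\cK_B\cap\{m\le M\}$. The minimum is at most $E_0$, so \eqref{low} holds and $\max m<M$. Set $g=F(m)\in PC(\Gamma)$. For any $(\tilde m,\tilde w)\in\cK_B$, the pair $(1-t)(m,w)+t(\tilde m,\tilde w)$ is admissible for small $t>0$. Using the convexity of $\cL^R$ and letting $t\to0$, we find
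\begin{equation}\label{lin}
\cL^R(m,w)+\int_\Gamma gm\le\cL^R(\tilde m,\tilde w)+\int_\Gamma g\tilde m.
\end{equation}

\emph{Step 2: the truncated system.} Let $(v,\rho)$ be given by Proposition \ref{erg} for $H^R$ and $g$. Multiplying its equation by $\tilde m$ and using \eqref{dual}, we get, for all $(\tilde m,\tilde w)\in\cK_B$,
\begin{equation}\label{ver}
\rho=\int_\Gamma\big(\tilde w\,\partial v-\tilde mH^R(x,\partial v)\big)+\int_\Gamma g\tilde m\le\cL^R(\tilde m,\tilde w)+\int_\Gamma g\tilde m.
\end{equation}
By \eqref{attain}, equality holds when $\tilde m$ is the invariant density of $b=\partial_pH^R(\cdot,\partial v)$ and $\tilde w=b\tilde m$. By \eqref{lin}, equality also holds for $(m,w)$, and \eqref{attain} gives $w=bm$. Thus $m\in\mathcal W$, and $(v,m,\rho)$ solves \eqref{mfg} with $H^R$ in place of $H$.

\emph{Step 3: removal of the truncation.} Here the constants do not depend on $R$. Since $m\le M$, \eqref{F} gives $g\le C$. Applying \eqref{ver} to $(m,w)$ and to $(m_0,w_0)$,
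\[
-h_0+\int_\Gamma gm\le\rho\le C+\int_\Gamma gm_0.
\]
Let $r_0=\frac12\min m_0$. Where $m\ge r_0$ we have $|g|\le C$, and elsewhere $g(m-m_0)\ge r_0g^--C$. It follows that $\int g^-\le C$, and then that $\rho\ge-h_0-M\int g^-\ge-C$. By convexity,
\[
\mu_\alpha\partial^2v=H^R(x,\partial v)+\rho-g\ge H(x,0)+\partial_pH(x,0)\,\partial v-C\ge-K(1+|\partial v|).
\]
Lemma \ref{grad} gives $|\partial v|\le C(K)$. For $R>C(K)$, the triple $(v,m,\rho)$ solves \eqref{mfg}. The $C^{2,1}$ regularity is read from the HJB equation, since $m$ is positive and $C^1$ on the edges.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{main}]
We refine the argument of Lasry and Lions \cite{LL}. Let $(v_k,m_k,\rho_k)$, $k=1,2$, be two solutions. Set $\bar v=v_1-v_2$, $\mathsf h_k=H(\cdot,\partial v_k)$ and $b_k=\partial_pH(\cdot,\partial v_k)$. Multiplying the difference of the HJB equations by $m_1-m_2$ and using \eqref{dual},
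\[
\int_\Gamma\big(F(m_1)-F(m_2)\big)(m_1-m_2)+\int_\Gamma m_1(\mathsf h_2-\mathsf h_1+b_1\partial\bar v)+\int_\Gamma m_2(\mathsf h_1-\mathsf h_2-b_2\partial\bar v)=0.
\]
The three integrands are nonnegative, so they vanish. Therefore $H(x,\cdot)$ is affine between $\partial v_1(x)$ and $\partial v_2(x)$. Since it is $C^1$, $b_1=b_2$, and $m_1=m_2$ by Theorem \ref{FP}.

Now $-\mu_\alpha\partial^2\bar v+b_1\partial\bar v=\rho_2-\rho_1$. Multiplying by $m_1$ and using \eqref{dual} gives $\rho_1=\rho_2$. Lemma \ref{grad} then applies to $t\bar v$ for every $t>0$, with the same $K$. Hence $\partial\bar v=0$ and $\bar v=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (i), $\omega$ is bounded. Since $\eta(t)>0$ for $t>h_0$, we have $S(\lambda)=+\infty$ for large $\lambda$.

In case (ii), $\eta(t)\ge ct$ for large $t$, with $c>0$. Thus $\liminf S(\lambda)/\lambda\ge c(r-1)$ for every $r>1$.

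In case (iii), there is $0<\kappa<\kappa_*=\kappa_*(q,\underline\mu)$ such that $\omega(r)\le\kappa r^{q'}/(q'+1)+C$. Moreover $\eta(t)\ge(1-o(1))\,\underline\mu\,(qt)^{1/q}$. Euler's Beta integral gives
\begin{equation}\label{beta}
q\int_0^1(1-s^{q'})^{1/q}ds=\int_0^1(1-s^{q'})^{-1/q'}ds=\frac{\pi}{q'\sin(\pi/q)}.
\end{equation}
The substitution $r=((q'+1)\lambda/\kappa)^{1/q'}s$ and Fatou's lemma then yield $\liminf S(\lambda)/\lambda\ge(\kappa_*/\kappa)^{1/q'}>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
We have $\omega\le\bar f$ and $\eta(t)\ge\mu h^{-1}(t)$ for $t\ge0$. Let $M_t=\bar f^{-1}(t)$. Writing $h^{-1}$ as the integral of its derivative and using Tonelli's theorem,
\[
S(\lambda)+\mu h^{-1}(\lambda)\ge\mu\int_0^{M_\lambda}h^{-1}\big(\lambda-\bar f(r)\big)\,dr=\int_0^\lambda\cM(M_t)\,dt.
\]
Since $h^{-1}(\lambda)=o(\lambda)$, \eqref{G} follows.
\end{proof}

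\section{Proof of the nonexistence results}\label{sec:non}

An edge is called pendant if one of its ends belongs to no other edge. We always place that end at $x=0$. Then $\partial v(0)=0$, and the flux on the edge is zero.

\subsection{Pendant edges and the general counterexample}

\begin{lem}\label{pend}
Let $h,f$ be as in Theorem \ref{sharp}. Let $(v,m,\rho)$ solve \eqref{mfg} with $F=-f$, and let $[0,\ell]$ be a pendant edge with diffusion coefficient $\mu$ and Hamiltonian $h$. Set $p=\partial v$ and $M=m(0)$. Then
\[
E=m\big(h(p)+\rho+\bar f(m)\big)
\]
is constant on this edge. If $E>0$, then $\mu p'\ge E/M$, $m$ is decreasing, and
\begin{equation}\label{mass1}
\int_0^\ell m\le\mu\int_0^M\frac{dr}{h'\circ h^{-1}\big(\bar f(M)-\bar f(r)+E(\frac1r-\frac1M)\big)}\le\cM(M).
\end{equation}
\end{lem}

\begin{proof}
The equations $\mu p'=h(p)+\rho+f(m)$ and $\mu m'=-mh'(p)$ give $E'=0$. If $E>0$, then $\mu p'=E/m+f(m)-\bar f(m)\ge E/m>0$. Thus $p>0$ on $(0,\ell]$ and $m$ decreases. Finally, $m\,dx=-\mu\,dm/h'(p)$ and $h(p)=\bar f(M)-\bar f(m)+E(1/m-1/M)$.
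\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Choose $\delta\in(0,1/3)$ and $M_0$ such that $\cM(M)\le1-2\delta$ for $M\ge M_0$. Take two pendant edges meeting at a vertex $\nu$, with
\[
\mu_1=\mu_2=\mu,\quad\ell_1=\delta/M_0,\quad\ell_2=1,\quad H_1=h,\quad H_2\equiv-A,
\]
and with weights $1$ and $\tau=\delta\ell_1$ at $\nu$. Suppose that a solution exists. On $\Gamma_2$, $m$ is the constant $m_2=\tau m_1(\nu)\le1$, and $\mu\,\partial v_2(\nu)=\rho-A+f(m_2)$. The Kirchhoff condition gives
\[
\mu\,\partial v_1(\nu)\ge\tau\big(A-\rho-f(1)\big).
\]
Since $h$ is superlinear, we can fix $A>0$ so large that this forces $h(\partial v_1(\nu))+\rho\ge0$, whatever $\rho$ is. Then $E>0$ on $\Gamma_1$.

By Lemma \ref{pend}, the mass of $\Gamma_1$ is at most $1-2\delta$ if $M\ge M_0$, and at most $M_0\ell_1=\delta$ otherwise. Since $m_1$ is decreasing, $m_1(\nu)\le1/\ell_1$, so the mass of $\Gamma_2$ is at most $\delta$. The total mass is less than $1$, a contradiction.
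\end{proof}

\subsection{A rescaled system}

From now on, $H$ and $F$ are as in Theorem \ref{power}, with $\theta\ge q'$. Consider an edge on which $U$ is constant and $U-\rho=P^q/q$ with $P>0$. Set
\[
y=P^{q-1}x/\mu_\alpha,\qquad\partial v=Pu,\qquad m=(P^q/\kappa)^{1/\theta}z,\qquad\phi(u)=|u|^{q-2}u.
\]
On $[0,L]$, where $L=P^{q-1}\ell_\alpha/\mu_\alpha$, the equations become
\begin{equation}\label{ode}
\dot u=\frac{|u|^q-1}{q}+z^\theta,\qquad\dot z=j-z\,\phi(u),\qquad z>0,
\end{equation}
where the constant $j$ is the rescaled flux. The quantity
\begin{equation}\label{e}
e=z\,\frac{|u|^q-1}{q}+\frac{z^{\theta+1}}{\theta+1}-ju
\end{equation}
is constant, and
\begin{equation}\label{mass}
\int_{\Gamma_\alpha}m\,dx=\mu_\alpha\kappa^{-1/\theta}P^{q/\theta-(q-1)}\int_0^Lz\,dy.
\end{equation}
Since $\dot u>0$ wherever $|u|\ge1$,
\begin{equation}\label{inv}
u(y)\ge1\Rightarrow u\ge1\text{ on }[y,L],\qquad u(y)\le-1\Rightarrow u\text{ is increasing on }[0,y].
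\end{equation}
In particular, $|u|<1$ between two zeros of $u$. We shall use the constants
\[
a=\frac{1-2^{-q}}{q},\qquad N_0=\big((\theta+1)(1+1/q)\big)^{1/\theta},\qquad L_0=2+\int_2^\infty\frac{q\,ds}{s^q-1}.
\]

\begin{lem}\label{pend2}
If $j=0$, $u(0)=0$ and $L\ge L_0$, then $u>-1$ and $z\le N_0$. If moreover $e>0$, then $u$ is increasing and $z$ is decreasing.
\end{lem}

\begin{proof}
The bound $u>-1$ follows from \eqref{inv}. If $e\le0$, then $z^\theta\le(\theta+1)/q$. If $e>0$, then $\dot u\ge e/z>0$, so $z$ decreases and $\dot u\ge e/z(0)=z(0)^\theta/(\theta+1)-1/q$. If $z(0)>N_0$, this gives $u(2)>2$, and $u$ blows up before $L_0$, which is impossible.
\end{proof}

\begin{lem}\label{count}
There are $\sigma_0,C>0$, depending only on $q$ and $\theta$, with the following property. Let $(u,z)$ solve \eqref{ode} on $[0,L]$, with $z\le N_0$, $|j|\le\sigma$ and $e\ge-\sigma$, where $0<\sigma\le\sigma_0$. Then the zeros of $u$ are simple. If $Z$ is their number, and
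\[
X=|j|\int_0^L\frac{dy}{z},\qquad Y=\int_0^Lz\,dy,
\]
then:
\begin{enumerate}
\item[(a)] $Y\le C(Z+1)+C|j|L$;
\item[(b)] $L\le C(Z+1)\big(1+\log(N_0/\min z)\big)+CX$;
\item[(c)] two consecutive zeros of $u$ are at distance at least $\log(1/\sigma)-C$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $e+ju=z\dot u-\frac{\theta}{\theta+1}z^{\theta+1}$ and $\theta>1$. At a point where $|u|\le1/2$ and $|\dot u|\le a/4$, we would have $z^\theta\ge3a/4$, and then $-2\sigma\le e+ju\le-\frac a8(3a/4)^{1/\theta}$. This is impossible if $\sigma_0$ is small. Hence $|\dot u|>a/4$ on $\{|u|\le1/2\}$.

Each component of this set has length at most $4/a$, and contains a zero of $u$ unless it contains $0$ or $L$. The complement thus consists of at most $Z+3$ intervals. On each of them, $\phi(u)$ has a constant sign and $|\phi(u)|\ge2^{1-q}$. Integrating there the identities $z\phi(u)=j-\dot z$ and $\phi(u)=j/z-\dot z/z$ gives (a) and (b).

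At two consecutive zeros, $\dot u$ has opposite signs. At the one where $\dot u>0$, $z^\theta>1/q$. At the other one, $z^\theta<1/q$, so $e\le-z/(2q)$ and $z\le2q\sigma$. In between, $|u|<1$ and $|\dot z|\le\sigma+z$. This gives (c).
\end{proof}

\subsection{The critical exponent}

\begin{proof}[Proof of Theorem \ref{power}(a)]
Take two pendant edges meeting at a vertex $\nu$, with equal weights and
\[
\ell_1=\mu_1=\mu,\quad U_1=0,\qquad\ell_2=\mu_2,\quad U_2=A.
\]
We first fix $A>0$ large, and then $\mu_2\ge4\mu$ large. The constants $C$ depend only on $q$, $\mu$ and $\bar\kappa$. Suppose that a solution exists for some $\kappa\in[\kappa_*,\bar\kappa]$, and let $m_\nu$ be the common value of $m$ at $\nu$.

On $\Gamma_1$, $p=\partial v$ satisfies $p(0)=0$ and
\begin{equation}\label{ric}
\mu p'\ge|p|^q/q+\rho.
\end{equation}
Since $p$ does not blow up, $\rho\le C$. We fix $A$ so large that $P=(q(A-\rho))^{1/q}$ is well defined and $L=P^{q-1}\ge\max(L_0,1/a)$.

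\emph{Step 1: the second edge.} We use the variables \eqref{ode} on $\Gamma_2$. By \eqref{mass}, $\int z\le C/\mu_2$. By Lemma \ref{pend2}, $u>-1$ and $z\le N_0$. Hence $\dot z\le z$ on $[0,L]$. Moreover $|u|\le1$ on $[0,N_0^{-\theta}]$, so $|\dot z|\le z$ there. These two facts give $\max z\le C\int z\le C/\mu_2$.

For $\mu_2$ large we thus have $z^\theta\le a/2$, so $\dot u\le-a/2$ wherever $|u|\le1/2$. Consequently $u\le0$ on $[0,L]$, and $u\le-1/2$ on $[1/a,L]$. Then $z$ is nondecreasing and $\dot z\ge2^{1-q}z$ on $[1/a,L]$, whence $\int z\le Cz(L)$. By \eqref{mass} and the Kirchhoff condition,
\begin{equation}\label{edge2}
\int_{\Gamma_2}m\le C\mu_2m_\nu P^{1-q},\qquad p(\nu)\ge\frac{\mu_2P}{2\mu}.
\end{equation}

\emph{Step 2: the first edge.} We use the notation of Lemma \ref{pend}. Since $\rho\ge-P^q/q$,
\begin{equation}\label{Elow}
E\ge m_\nu\big(p(\nu)^q-P^q\big)/q\ge m_\nu\mu_2^qP^q/C>0.
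\end{equation}
Set $\Lambda=\kappa M^{q'}/(q'+1)$, so that $E=M(\rho+\Lambda)$, and $\tau=E/(M\Lambda)$. Averaging \eqref{ric} and $\mu p'\ge E/M$ gives $2\mu p'\ge p^q/q+\Lambda+2\rho$. Since $p$ does not blow up, $\Lambda+2\rho\le C$. Therefore $\Lambda\le CP^q$ and $M\le CP^{q-1}$, and both $E$ and $M\Lambda$ are at most $CP^{2q-1}$. With \eqref{edge2} and \eqref{Elow}, this yields
\[
\int_{\Gamma_2}m\le C\mu_2^{1-q}EP^{1-2q}\le C\mu_2^{1-q}\min(1,\tau).
\]
On the other hand, \eqref{mass1} reads
\[
\int_{\Gamma_1}m\le\mu\Big(\frac{q'+1}{q\kappa}\Big)^{1/q'}\int_0^1\big(1-s^{q'}+\tau(1/s-1)\big)^{-1/q'}ds.
\]
Since $1-s^{q'}\le q'(1/s-1)$, \eqref{beta} and \eqref{kappa} give
\[
\int_{\Gamma_1}m\le\Big(\frac{\kappa_*}{\kappa}\Big)^{1/q'}\Big(1+\frac{\tau}{q'}\Big)^{-1/q'}\le1-\frac{\min(1,\tau)}{C}.
\]
For $\mu_2$ large, the total mass is less than $1$, a contradiction.
\end{proof}

\subsection{Supercritical exponents}

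When $\theta>q'$, a high peak carries little mass, but many peaks could add up to mass one. We therefore build a network on which the number of peaks stays bounded. It consists of a loop with very unequal weights at its two ends, and of a pendant edge which keeps the density small at the junction.

\begin{proof}[Proof of Theorem \ref{power}(b)]
We choose $\varepsilon\in(0,1/4]$ small, depending on $q$ and $\theta$, and then $\gamma\ge1$ large. Set $\mu_2=\gamma\mu/\varepsilon$. The network is a triangle of perimeter $\mu_2$ with diffusion coefficient $\mu_2$, together with a pendant edge of length $\mu$ with diffusion coefficient $\mu$, attached at a corner $\nu$.

At the two other corners the weights are equal. Then $v$, $\partial v$, $m$ and the flux are continuous across them, and we regard the triangle as a single edge from $\nu$ to $\nu$. At $\nu$, the weights are $\varepsilon$ for the start of this loop, $1$ for its end, and $\gamma$ for the pendant edge.

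Below, $C$ and $C_1$ depend only on $q$ and $\theta$, while $C'$ may also depend on $\mu$, $\varepsilon$ and $\gamma$. None of them depends on $\kappa$.

Suppose that a solution exists. Multiply the HJB equation by the invariant density $m_0$ of $b=0$. By \eqref{dual} and Jensen's inequality,
\[
-\rho\ge\kappa\int_\Gamma m^\theta m_0\ge\kappa/C'.
\]
Thus $P=(-q\rho)^{1/q}$ is large when $\kappa$ is large. In the variables \eqref{ode}, both edges have the large length $L=P^{q-1}$. We write $(u,z)$, $j$, $e$, $X$, $Y$, $Z$ for the quantities on the loop, and use tildes on the pendant edge. For some $c>0$, the conditions at $\nu$ and the continuity of $v$ read
\begin{equation}\label{vertex}
z(0)=\varepsilon c,\quad z(L)=c,\quad\tilde z(L)=\gamma c,\qquad u(L)=\varepsilon\big(u(0)-\tilde u(L)\big),\qquad\int_0^Lu\,dy=0.
\end{equation}

\emph{Step 1: first bounds.} By Lemma \ref{pend2}, $c\le N_0/\gamma$ and $\tilde u(L)>-1$. Since $\int u=0$, \eqref{inv} gives $u(0)<1$ and $u(L)>-1$. Then \eqref{vertex} gives $u(L)<2\varepsilon$ and $u(0)>-2/\varepsilon$. By \eqref{inv} again,
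\[
-2/\varepsilon<u<1\quad\text{on }[0,L],\qquad\text{so that}\qquad|\phi(u)|\le B:=(2/\varepsilon)^{q-1}.
\]
If $j>(B+1)c$, then $\dot z>c$ wherever $z\le c$; going backward from $z(L)=c$, $z$ would become negative. If $j<-Bc$, then $\dot z<0$ wherever $z\le c$, and $z$ could not go from $\varepsilon c$ to $c$. Hence $|j|\le(B+1)c$. Evaluating \eqref{e} at $L$, with $c\le1$, we obtain
\begin{equation}\label{small}
|j|,\ |e|\le\sigma:=(B+3)c.
\end{equation}
Once $\varepsilon$ is fixed, $c$ and $\sigma$ can be made as small as we wish by increasing $\gamma$. In particular we may assume that $e+ju\le1$, and then \eqref{e} gives $z\le N_0$. So Lemma \ref{count} applies on the loop.

\emph{Step 2: we claim that}
\begin{equation}\label{XY}
X+Y\le C_1(Z+1/\varepsilon).
\end{equation}
By \eqref{inv}, $u\le-1$ on an initial interval, possibly empty, and $|u|<1$ afterwards. Integrating the first equation of \eqref{ode} on these two intervals,
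\[
\frac1q\int_0^L\big||u|^q-1\big|\le\frac2\varepsilon+2+\int_0^Lz^\theta\le C(1/\varepsilon+Y).
\]
The second equation gives $\int\phi(u)=j\int z^{-1}-\log(1/\varepsilon)$. Since $\int u=0$ and $|s-\phi(s)|\le C\big||s|^q-1\big|$ for all $s\in\R$, it follows that $X\le C(1/\varepsilon+Y)$. By the Cauchy-Schwarz inequality, $|j|L\le(|j|XY)^{1/2}$. Lemma \ref{count}(a) then gives
\[
X+Y\le C(Z+1/\varepsilon)+C\sqrt\sigma\,(X+Y),
\]
and \eqref{XY} follows for $\sigma$ small.

\emph{Step 3: we claim that}
\begin{equation}\label{expo}
c\le C'\exp(-L/C').
\end{equation}
If $\tilde u(L)\ge1$, then $\tilde e>0$. By Lemma \ref{pend2}, $\tilde Z=1$ and $\min\tilde z=\gamma c$. Lemma \ref{count}(b), applied on the pendant edge, gives \eqref{expo}.

Assume now that $|\tilde u(L)|<1$. Equating the values of \eqref{e} at $0$ and $L$,
\[
j\big(u(0)-u(L)\big)\ge\frac cq\Big[1-|u(L)|^q+\varepsilon|u(0)|^q-\varepsilon\Big]-c^{\theta+1}.
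\]
If $|u(L)|\le1/2$, the bracket is at least $1/4$. Otherwise \eqref{vertex} gives $|u(0)|\ge1/(4\varepsilon)$, and the bracket is at least $4^{-q}\varepsilon^{1-q}-\varepsilon\ge1/4$ for $\varepsilon$ small. Taking $\gamma$ so large that $c^\theta\le1/(8q)$, we obtain
\begin{equation}\label{jlow}
|j|\,|u(0)-u(L)|\ge\frac{c}{8q}.
\end{equation}

We next bound $Z$. Suppose that $Z\ge3$, and let $y_1<\dots<y_Z$ be the zeros of $u$. At $y_1$ and $y_3$, $\dot u=z^\theta-1/q$ has the same sign, so \eqref{e} gives $z(y_1)=z(y_3)$. Solutions of \eqref{ode} are locally unique where $u\ne0$, and also near a simple zero of $u$, as one sees by taking $u$ as the independent variable. Hence $(u,z)$ is the restriction of a solution of period $y_3-y_1$.

It follows that $|u|<1$ on $[0,L]$, so $|j|\ge c/(16q)$ by \eqref{jlow}, and $|\dot z|\le|j|+z$. It also follows that $z$ takes both values $\varepsilon c$ and $c$ on each interval $[y_k,y_{k+2}]$. Therefore
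\[
|j|\int_{y_k}^{y_{k+2}}\frac{dy}{z}\ge\int_{\varepsilon c}^c\frac{|j|\,ds}{s(|j|+s)}\ge\frac{\log(1/\varepsilon)}{1+16q}.
\]
There are $\lfloor(Z-1)/2\rfloor\ge Z/4$ such intervals with disjoint interiors. We choose $\varepsilon$ so small that $\log(1/\varepsilon)\ge8C_1(1+16q)$. Then $X\ge2C_1Z$, and \eqref{XY} gives $Z\le1/\varepsilon$.

Thus $Z\le C'$ whether or not $Z\ge3$, and $X\le C'$ by \eqref{XY}. By \eqref{jlow} and Step 1, $|j|\ge c/C'$. Since $|\dot z|\le|j|+Bc$ wherever $z\le c$,
\[
X\ge\frac{|j|}{|j|+Bc}\log\frac{c}{\min z}\ge\frac1{C'}\log\frac{c}{\min z}.
\]
Hence $\min z\ge c/C'$. Lemma \ref{count}(b) now gives $L\le C'(1+\log(1/c))$, which is \eqref{expo}.

\emph{Step 4: conclusion.} We have $\tilde e\ge-\gamma c/q$. By \eqref{small} and \eqref{expo}, for large $L$, Lemma \ref{count} applies on both edges with $\sigma=C'\exp(-L/C')$. By part (c), consecutive zeros are at distance at least $L/C'$, so $Z+\tilde Z\le C'$. By part (a), $Y+\tilde Y\le C'$. Since $q/\theta\le q-1$ and $P\ge1$, \eqref{mass} gives
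\[
1=\int_\Gamma m\le C'\kappa^{-1/\theta}.
\]
This is impossible for $\kappa\ge\kappa_0$, if $\kappa_0$ is large enough.

Finally, multiply all the lengths by $s>0$. The change of unknowns
\[
m_s(x)=s^{-1}m(x/s),\qquad\partial v_s(x)=s^{-1/(q-1)}\partial v(x/s),\qquad\rho_s=s^{-q'}\rho
\]
is a bijection between the solutions on $\Gamma$ with coefficient $\kappa$ and those on $s\Gamma$ with coefficient $s^{\theta-q'}\kappa$. If $\theta>q'$, the threshold $s^{\theta-q'}\kappa_0$ tends to $0$ with $s$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{power}]
If $\theta<q'$, or if $\theta=q'$ and $\kappa<\kappa_*$, existence follows from Corollary \ref{cor}(iii). In all the other cases, (a) or (b) provides data for which there is no solution.
\end{proof}

\end{document}
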